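\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\mathrm d}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Regular algebras of dimension 4 with two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we classify up to twist the two-generator Artin-Schelter regular algebras of global dimension four that are Calabi-Yau or have a non-scalar graded automorphism. We impose no generic, noetherian or domain hypothesis, and all of the algebras turn out to be noetherian domains. Any algebra not covered has a primitive seventh root of unity as its Nakayama automorphism. We construct an infinite family of such algebras.
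\end{abstract}

\maketitle

\section*{Introduction}

Artin-Schelter regular algebras are the coordinate rings of noncommutative projective spaces. They were classified in global dimension three in \cite{ASc,ATV1}, and the problem is open in dimension four. It splits according to the number of generators; see \cite{RZ} for three generators and \cite{In} for four. This paper concerns two generators.

Throughout, $k$ is algebraically closed of characteristic zero, and automorphisms are graded. \emph{Regular} means Artin-Schelter regular of global dimension four, which includes finite GK-dimension. Put $T=k\langle x,y\rangle$, $V=T_1$, $u_w=xy-wyx$ and $u=u_1$. The letters $i$ and $\omega$ denote any roots of $i^2+1$ and $\omega^2+\omega+1$.

Lu, Palmieri, Wu and Zhang \cite{LPWZ} proved that the following algebras $T/(r_3,r_4)$ are noetherian and regular for $\theta\ne0$:
\[
\begin{array}{lll}
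\sA(\theta):& xy^2-\theta^2y^2x,& x^3y+\theta x^2yx+\theta^2xyx^2+\theta^3yx^3;\\
\sB(\theta):& xy^2+i\theta^2y^2x,& x^3y+\theta x^2yx+\theta^2xyx^2+\theta^3yx^3;\\
\sC(\theta):& xy^2+\theta yxy+\theta^2y^2x,& x^3y-\omega^2\theta^3yx^3;\\
\sD(v,\theta):& xy^2+vyxy+\theta^2y^2x,& x^3y+(v+\theta)x^2yx+(\theta^2+\theta v)xyx^2+\theta^3yx^3.
\end{array}
\]
They showed that these include all two-generator regular domains which are $\mathbb Z^2$-graded or whose Ext-algebra satisfies two generic conditions. Shen, Zhou and Lu \cite{SZL} classified the domains whose Frobenius data is a Jordan block. Other examples arise as normal extensions of cubic algebras of dimension three, by work of Cassidy \cite{Ca} and of Chirvasitu, Kanda and Smith \cite{CKS}.

The algebras in the two earlier classifications have infinitely many automorphisms modulo scalars. Our main result needs only one, and needs none in the Calabi-Yau case.

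\begin{maintheorem}\label{A}
Let $A$ be a regular algebra generated by two elements of degree $1$. Suppose that $A$ is Calabi-Yau or has a non-scalar automorphism. Then $A$ is a twist, by an automorphism, of one of the following.
\begin{enumerate}
\item[(a)] $\sA(\theta)$, $\sB(\theta)$, $\sC(\theta)$ or $\sD(v,\theta)$.
\item[(b)] An algebra in the table below, where $v,\lambda_j\in k$ and $\z$ is a primitive seventh root of unity.
\[
\begin{array}{r|l|l|l}
&\text{start with}&\text{add to }r_3&\text{add to }r_4\\ \hline
1&\sD(v,-1)&0&\lambda_1yuy\\
2&\sD(-2,-1)&0&\lambda_1u^2+\lambda_2yuy+\lambda_3y^4\\
3&\sD(-2,-1)&y^3&3(xyxy-yxyx)+\lambda_1yuy\\
4&\sC(\omega)&0&\lambda_1u_{\omega^2}^2+\lambda_2yu_{\omega^2}y+\lambda_3y^4\\
5&\sA(1)&0&\lambda_0x^4+\lambda_1xy^2x+\lambda_2yu_{-1}y+\lambda_3y^4\\
6&\sB(-i)&x^3&0\\
7&\sD(1,-1)&\lambda_1(x^2y+yx^2)+\lambda_2xyx+\lambda_3x^3&0\\
8&\sD(-\z-\z^3,-\z^2)&0&y^4\\
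9&\sD(-1-\z^4,-\z^2)&0&yuy\\
10&\sD(-\z^5-\z^6,-\z^2)&0&u_{\z^6}^2\\
11&\sD(-\z^5-\z^6,-\z^2)&x^3&0
\end{array}
\]
\item[(c)] $T/(f,[y,h])$, where $xh+yf\in V^{\otimes4}$ is cyclically invariant and $T/(f,h)$ is Artin-Schelter regular of dimension three.
\item[(d)] One of the following, where $\alpha\in k$ and $\beta\gamma\neq0$:
\begin{gather*}
T/\bigl(y^3+\beta(x^2y+yx^2)+\gamma xyx+\alpha x^3,\ [y,x^3]\bigr),\\
T/\bigl(x^3+y^3,\ \beta(x^2y^2-y^2x^2)+\gamma(xyxy-yxyx)\bigr).
\end{gather*}
\end{enumerate}
Conversely, every twist of an algebra in this list is regular and is a noetherian domain.
\end{maintheorem}

The families overlap. Family (c) consists of the central extensions of \cite{CKS}, and the algebras of \cite{SZL} are twists of row 2. The hypothesis of Theorem \ref{A} can fail in only one way, so we obtain the following case of the conjecture that Artin-Schelter regular algebras are noetherian domains.

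\begin{maintheorem}\label{B}
Every regular algebra $A$ generated by two elements of degree $1$ has Hilbert series
\[
1/\bigl((1-t)^2(1-t^2)(1-t^3)\bigr).
\]
Unless its Nakayama automorphism acts on $A_1$ as a primitive seventh root of unity, $A$ is covered by Theorem \ref{A}, and so is a noetherian domain.
\end{maintheorem}

One would like the list to be complete with no hypothesis at all. This is false.

\begin{maintheorem}\label{C}
For each primitive seventh root of unity $\z$ there are infinitely many non-isomorphic two-generator regular noetherian domains which have Nakayama automorphism $\z$ and only scalar automorphisms. None of them is a twist of a Calabi-Yau algebra or of an algebra in Theorem \ref{A}.
\end{maintheorem}

We have not classified the algebras with Nakayama automorphism $\z$ and only scalar automorphisms, and we do not claim that our examples exhaust them. This is the one case of the two-generator problem that remains open.

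Our starting point is the $A_\infty$-method of \cite{LPWZ}. After a twist, the Stasheff identities collapse to a single equation between the two relations, which can be treated by hand. It is a twisted form of the master equation for a superpotential \cite{Gi,VdB}. The effect of twisting on the Nakayama automorphism is known from \cite{RRZ}, and Ingalls \cite{In} exploits it in the Koszul case. The algebras of Theorem \ref{C} are shown to be regular by reduction modulo $7$.

Section \ref{s1} determines the resolution of the trivial module. Section \ref{s2} derives the equation, and Section \ref{s3} gives tests for regularity. We solve the equation in Sections \ref{s4}--\ref{s6}. In Section \ref{s7} we show that the listed algebras are regular and prove the main theorems.

\section{The minimal resolution}\label{s1}

In this section we remove the domain hypothesis from \cite[Proposition 1.4(a)]{LPWZ}. Put $P(t)=(1-t)^2(1-t^2)(1-t^3)$.

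\begin{proposition}\label{res}
Over any field, a regular algebra $A$ generated by two elements of degree $1$ has the form $T/(f,g)$ with $\deg f=3$ and $\deg g=4$. The minimal resolution of the trivial module is
\begin{equation}\label{shape}
0\to A(-7)\to A(-6)^2\to A(-3)\oplus A(-4)\to A(-1)^2\to A\to k\to0,
\end{equation}
and $H_A=1/P$.
\end{proposition}

\begin{proof}
We may assume that the field is infinite. The resolution is symmetric \cite[Lemma 1.1]{LPWZ}, so $H_A=1/Q$ with $Q=1-2t+\sum t^{n_j}-2t^{l-1}+t^l$. Since $A$ is infinite-dimensional and of polynomial growth, $Q>0$ on $[0,1)$ and $Q(1)=0$. Hence there are two relations, of degrees $a\le b$ with $a+b=l$. Now $Q'(1)=0$, so
\[
Q''(1)=4-2(a-2)(b-2)\ge0.
\]
Thus $a=2$, or $(a,b)$ is $(3,3)$ or $(3,4)$.

We use Bergman's lemma \cite[Lemma 2.4]{KL}: if a set of words is closed under subwords and has at most $n$ words of some length $n$, then its number of words of each length is bounded. Call a word normal if it is not the leading word of a relation in the degree-lexicographic order with $x>y$.

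If $a=2$, then $Q=(1-t)^2(1+t^b)$. So $\dim A_b=b$ while $\dim A_n$ is unbounded, contrary to the lemma.

If $a=b=3$, then $H_A=(1+t^2)/((1-t)^2(1+t^6))$. So $\dim A_n$ is unbounded, equals $12$ for $7\le n\le11$, and equals $13$ for $n=12$. Apply the lemma to the set of words $w$ such that $xw$ or $yw$ is normal. It follows that all twelve normal words of length $11$ lie in this set. Put $\hat w=xw$ if this is normal, and $\hat w=yw$ otherwise.

In the matrix of left multiplication by $\ell=cx+y$ from $A_{11}$ to $A_{12}$, keep the rows $\hat w$, divide those beginning with $x$ by $c$, and set $c=0$. The result is unitriangular. Hence a general $\ell$ is injective on $A_{11}$. Since $A$ has no socle, $\ell$ is injective on $A_7$. Then $A_8=\ell A_7$, so $A_{12}=\ell A_{11}$, which is impossible.
\end{proof}

\section{The cyclic equation}\label{s2}

In this section we find the equation relating $f$ and $g$, and write it in coordinates. Let $\rho$ be the operator on $V^{\otimes7}$ which moves the last letter to the front. For $\z^7=1$, call $(f,g)$ a \emph{$\z$-solution} if
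\begin{equation}\tag{$*$}\label{star}
\sum_{j=0}^6\z^j\rho^j(fg)=0 .
\end{equation}
For fixed $f$ this is linear in $g$. It has the \emph{trivial} solutions $g=\ell f-\z^3f\ell$, $\ell\in V$. For $h\in T$ of positive degree, write $h=xh^x+yh^y=h_xx+h_yy$.

\begin{proposition}\label{eq}
Let $A$ be as in Proposition \ref{res}, with Nakayama automorphism $\mu$.
\begin{enumerate}
\item If $\mu$ acts on $V$ as a scalar $\z$, then $\z^7=1$, and $g$ can be chosen so that $(f,g)$ is a $\z$-solution.
\item If $(f,g)$ is a $\z$-solution and $f_x,f_y$ are linearly independent, then $\mu=\z$.
\item Some twist of $A$ by an automorphism has scalar Nakayama automorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The cobar construction on the dual of the $A_\infty$-Ext-algebra is a free differential graded algebra resolving $A$. Its generators correspond to the summands of \eqref{shape}. They are $z_1=x$ and $z_2=y$; elements $F,G$ with $\dd F=f$ and $\dd G=g$; elements $S_1,S_2$ of internal degree $6$; and $Z$ of internal degree $7$. The Ext-algebra is Frobenius \cite[Corollary D]{LPWZ2}, so the quadratic part of $\dd Z$ is nondegenerate. Terms in $FFV$ and $VFF$ can be absorbed into $S_j$ and $G$. We may therefore write
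\[
\dd Z=\sum_j\bigl(S_jz_j-\mu(z_j)S_j\bigr)+GF+\kappa FG+F\ell F,\qquad \mu\in GL(V),\quad \kappa\ne0,\quad \ell\in V.
\]
The first sum is the last map in the minimal bimodule resolution of $A$, so $\mu$ is the Nakayama automorphism. (This fixes our choice between $\mu$ and $\mu^{-1}$.)

Let $\phi$ move the last letter $z$ of a word to the front as $\mu(z)$, and put $\Xi=\sum(\dd S_j)z_j$. The equation $\dd^2Z=0$ reads
\[
(1-\phi)\Xi=Gf-\kappa fG+F(\kappa g+\ell f)-(g+f\ell)F.
\]
Sorting terms by the position of $F$ or $G$ gives
\[
\Xi=\sum_{j=0}^2\phi^j(Gf)+\sum_{j=0}^3\phi^j\bigl(F(\kappa g+\ell f)\bigr),\qquad \mu(f)=\kappa f,\qquad \mu(\kappa g+\ell f)=g+f\ell .
\]

(1) Here $\kappa=\z^3$. Since $g\notin Vf+fV$, we get $\z^7=1$ and $\z^4\ell f=f\ell$. As $\dim A_4=11$, we have $Vf\cap fV=0$, so $\ell=0$. Now $gf=\z^3\phi^4(fg)$, and $\dd\Xi=0$ is \eqref{star}.

(2) Form $\Xi'$ by the formula for $\Xi$, using $\z$, $\z^3$, $0$ in place of $\mu$, $\kappa$, $\ell$. It is a cycle by \eqref{star}. So $\Xi'_x$ and $\Xi'_y$ are combinations of the $\dd S_j$ and $\dd(FF)$. Comparing the terms that begin with $G$, we see that $\Xi$ and $\Xi'$ have the same terms involving $G$, up to a scalar. Thus $\phi(Gf)$ is the same for $\mu$ and for $\z$, and $\mu=\z$.

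(3) An automorphism $\tau$ of $A$ lifts to the model. Twisting the model, with the product $a*b=a\tau^{\deg a}(b)$, gives a model of the regular algebra $A^\tau$ \cite{Zh}. The lift multiplies $\sum S_j\otimes z_j$ and $\sum\mu(z_j)\otimes S_j$ by one scalar $c$. So the first sum in $\dd Z$ becomes
\[
\sum\bigl(S_j*z_j'-c^{-1}\tau^7\mu(z_j')*S_j\bigr),\qquad z'_j=\tau^{-6}z_j,
\]
up to cubic terms. It suffices to find $\tau$ with $\tau^7\mu$ scalar.

If $\mu$ is not semisimple, take $\tau$ in the one-parameter group through its unipotent part. If $\mu$ is diagonal and has order at most $4$ modulo scalars, take a power of $\mu$. Otherwise $f$ and $g$, chosen to be eigenvectors, are $\mathbb Z^2$-homogeneous, and every diagonal matrix is an automorphism.
\end{proof}

Name the coefficients as follows:
\begin{align*}
f={}&\ep y^3+(a_0xy^2+a_1yxy+a_2y^2x)+(b_0yx^2+b_1xyx+b_2x^2y)+\ep'x^3,\\
g={}&ey^4+(c_0xy^3+c_1yxy^2+c_2y^2xy+c_3y^3x)\\
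&+(p\,x^2y^2+q\,y^2x^2+r\,xyxy+s\,yxyx+m\,yx^2y+n\,xy^2x)\\
&+(d_0yx^3+d_1xyx^2+d_2x^2yx+d_3x^3y)+e'x^4 .
\end{align*}
Write $f_j,g_j$ for the parts of degree $j$ in $x$, and $\bar f,\bar g$ for the images in $k[x,y]$. The coefficients in \eqref{star} of the words
\[
y^2xy^4,\ \ y^2x^2y^3,\ \ y^2xyxy^2,\ \ y^2xy^2xy,\ \ y^2x^3y^2,\ \ y^2x^2yxy,\ \ y^2xyx^2y,\ \ y^2x^2y^2x,\ \ y^2xyxyx
\]
give, in this order,
\begin{align}
&(a_2+\z a_1+\z^2a_0)e+\ep(\z^3c_3+\z^4c_2+\z^5c_1+\z^6c_0)=0,\tag{1}\\
&a_2c_0+\z^3a_0c_3+(\z b_0+\z^2b_2)e+\ep(\z^4q+\z^5m+\z^6p)=0,\tag{2a}\\
&a_2c_1+a_1(\z c_0+\z^3c_3)+\z^4a_0c_2+\z^2b_1e+\ep(\z^5s+\z^6r)=0,\tag{2b}\\
&a_2(c_2+\z^3c_3)+a_1(\z c_1+\z^4c_2)+a_0(\z^2c_0+\z^5c_1)+\z^6\ep n=0,\tag{2c}\\
&a_2p+\z^4a_0q+\z b_0c_0+\z^3b_2c_3+\z^2\ep'e+\ep(\z^5d_0+\z^6d_3)=0,\tag{3a}\\
&a_2r+\z^4a_1q+\z^5a_0m+\z b_0c_1+\z^2b_2c_0+\z^3b_1c_3+\z^6\ep d_2=0,\tag{3b}\\
&a_2m+\z a_1p+\z^5a_0s+\z^2b_1c_0+\z^3b_0c_3+\z^4b_2c_2+\z^6\ep d_1=0,\tag{3c}\\
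&(a_2+\z^3a_0)n+\z^4a_2q+\z^5a_1m+\z^6a_0p+\z b_0c_2+\z^2b_2c_1=0,\tag{3d}\\
&(a_2+\z^5a_1)s+(\z a_1+\z^6a_0)r+\z^3a_1n+b_1(\z^2c_1+\z^4c_2)=0.\tag{3e}
\end{align}
Exchanging $x$ and $y$ gives nine more equations, $(1')$--$(3\mathrm e')$. They are obtained by the swaps
\[
\ep\leftrightarrow\ep',\quad a_j\leftrightarrow b_j,\quad e\leftrightarrow e',\quad c_j\leftrightarrow d_j,\quad p\leftrightarrow q,\quad r\leftrightarrow s,\quad m\leftrightarrow n.
\]
For $\z\neq1$ these eighteen equations are equivalent to \eqref{star}. For $\z=1$ one adds $\ep e=\ep'e'=0$, and \eqref{star} implies $\bar f\bar g=0$.

\begin{lemma}\label{nf}
Let $\ep=e=0$ and $(a_0,a_2)\ne0$. After subtracting a trivial solution, $c_0=c_3=p=q=0$ and $(c_1,c_2)=\kappa(\z^4a_0,-a_2)$, where
\[
\kappa\,(a_2-\z a_0)(a_2+\z^4a_1+\z a_0)=0 .
\]
\end{lemma}

\begin{proof}
By (2a), a multiple of $yf-\z^3fy$ removes $c_0$ and $c_3$. By (3a), a multiple of $xf-\z^3fx$ then removes $p$ and $q$. The rest is (2b) and (2c).
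\end{proof}

When $f=f_1$, each part $g_j$ of a solution is again a solution. We list these modulo trivial solutions.

\begin{lemma}\label{hom}
Let $f=f_1\neq0$, and write $a=(a_0,a_1,a_2)$.
\begin{enumerate}
\item If $g_3\ne0$ is a solution and $f\notin kyxy$, then up to scalars $(f,g_3)$ is the pair of relations of $\sD(v,-\z^2)$, $\sA(\z^2)$, $\sB(-i\z^2)$ or $\sC(\omega\z^2)$. All of these pairs are solutions.
\item Let $a=(1,v,w)$ with $w\neq0$. A nontrivial solution $g_j$ exists exactly when
\[
\begin{array}{ll}
j=0:& w+\z v+\z^2=0;\\
j=1:& (w-\z)(w+\z^4v+\z)=0;\\
j=2:& (v+\z^2w+\z^5)(vw+\z^6w^3+\z)=0.
\end{array}
\]
For $j=1$ it is $yu_{\z^3w}y$. For $j=2$ it is $u_{\z^2w}^2$ if the first factor vanishes. It is unique up to a scalar, and has $m\neq0$ when $j=2$, except that $xy^2x$ is a further solution when $(v,w)=(0,-\z^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $(3\mathrm a')$ and $(3\mathrm d')$, we have $(d_0,d_3)=\nu(\z^2a_2,-a_0)$ and $(d_1,d_2)=\nu'(a_0,-\z a_2)$. The left sides of $(3\mathrm b')$, $(3\mathrm c')$ and $(3\mathrm e')$ become
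\begin{equation}\label{three}
\z a_0^2\nu'+(\z^4a_2^2-\z^3a_0a_1)\nu,\qquad
-\z^5a_2^2\nu'+(\z^4a_1a_2-\z^3a_0^2)\nu,\qquad
\z^2a_1(a_0-\z^3a_2)\nu' .
\end{equation}
Their vanishing forces $a_0a_2\nu\ne0$. Take $a=(1,v,w)$ and $\nu=-1$. Then
\[
\nu'=\z^3w^2-\z^2v,\qquad \z^3-\z^4vw=\z^5w^2\nu'.
\]
If $w=\z^4$ we get $\sD$. If $v=0$, then $w^4=\z^2$, and we get $\sD$, $\sA$ or $\sB$. If $\nu'=0$, then $v=\z w^2$ and $w^3=\z^5$, and we get $\sD$ or $\sC$.

(2) For $j\le1$ use (1) and Lemma \ref{nf}. For $j=2$ take $p=q=0$. Then (3b) and (3c) give $(r,m,s)=\nu(\z^5,-w,\z^2w^2)$, and (3d) and (3e) read
\[
(w+\z^3)n=\z^5vw\nu,\qquad \z^3vn+(\z^2w^3+vw^2+\z^6v+\z^4)\nu=0.
\]
The determinant is $\z$ times the stated product.
\end{proof}

\section{Tests for regularity}\label{s3}

In this section we give two ways to prove that a solution defines a regular algebra, and several ways to prove that it does not. For a $\z$-solution and $A=T/(f,g)$, consider the sequence of left modules
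\begin{equation}\label{cx}
0\to A(-7)\xrightarrow{(x\ y)}A(-6)^2
\xrightarrow{\left(\begin{smallmatrix}\z^4g^x&f^x\\ \z^4g^y&f^y\end{smallmatrix}\right)}
A(-3)\oplus A(-4)
\xrightarrow{\left(\begin{smallmatrix}f_x&f_y\\ g_x&g_y\end{smallmatrix}\right)}
A(-1)^2\xrightarrow{\binom xy}A\to k\to0 .
\end{equation}
By \eqref{star}, $fg+\z^4gf$ lies in $V\cdot(f,g)\cdot V$. Hence \eqref{cx} is a complex. Its dual is the analogous complex of right modules.

If $A$ is regular and $f^x,f^y$ are linearly independent, then \eqref{cx} is exact. Indeed, it then provides two independent syzygies of degree $6$ and a nonzero second syzygy of degree $7$, and by \eqref{shape} these generate.

\begin{lemma}\label{lift}
Let $(f,g)$ be a $\z$-solution over a valuation ring $R$, with fraction field $K$ and residue field $L$. Suppose that $A_L$ is regular and that $f^x,f^y$ are independent over $L$. Then $A_K$ is regular, and it is noetherian if $A_L$ is.
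\end{lemma}

\begin{proof}
Consider \eqref{cx} over $R$ in degree $n>0$. By induction, all terms except $(A_R)_n$ are finite free $R$-modules, and $(A_R)_n$ is the cokernel of the preceding map. The reduction to $L$ is exact. So the complex splits and $(A_R)_n$ is free. Thus \eqref{cx} is exact over $K$. The same argument applied to the dual complex gives the Gorenstein condition.

If $J$ is a graded one-sided ideal of $A_K$, then $J\cap A_R$ is a direct summand in each degree. It reduces to a one-sided ideal of $A_L$ with the same Hilbert series. Lifts of generators of the reduction generate $J$.
\end{proof}

The next statement is in the spirit of the filtration criterion of \cite{SZL}.

\begin{corollary}\label{filt}
Over any field, let $(f,g)$ be a solution such that $(f_1,g_3)$ defines one of $\sA,\sB,\sC,\sD$. Suppose that the remaining terms of $f$ and $g$ all have higher degree in $x$, or all have lower degree in $x$. Then $T/(f,g)$ is noetherian and regular.
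\end{corollary}

\begin{proof}
Replace $x$ by $t^{\pm1}x$, rescale $f$ and $g$, and apply Lemma \ref{lift} at $t=0$. Both properties descend along the field extension.
\end{proof}

\begin{lemma}\label{depth}
Let $(f,g)$ be a solution with $H_A=1/P$. If $\Ext^j_A(k,A)=0$ for $j=0,1$ on both sides, then $A$ is regular.
\end{lemma}

\begin{proof}
The homology of \eqref{cx} at $A(-7)$ and $A(-6)^2$ is $\Ext^0$ and $\Ext^1$ of the right module $k$. So homology can occur only at $A(-3)\oplus A(-4)$, where it vanishes because $H_AP=1$. The same holds for the dual complex.
\end{proof}

\begin{lemma}\label{bad}
The algebra $T/(f,g)$ is not regular if, in some basis of $V$, one of the following holds.
\begin{enumerate}
\item $f=y^3$, or $f=yxy$, or $[x,g]\in(f)$.
\item $f$ and $g$ lie in the square of the ideal $(y)$.
\item $(f,g)$ is contained in $(x^3,y^2)$, in $(x^3,y^3,xyx)$, or in $(y^3,xyx,yxy)$.
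\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each case there is a syzygy of degree at most $5$, contrary to \eqref{shape}.

(2) Give $x$ and $y$ the weights $1$ and $11$. Let $h_n$ be the codimension in $A$ of the span of the words of weight greater than $n$. Vinberg's form of the Golod-Shafarevich inequality (see \cite[Section 2]{Er}) says that, coefficientwise,
\[
(1-t-t^{11}+t^{23}+t^{24})\sum h_nt^n\ge1/(1-t).
\]
The first factor is negative at $t=0.9$, so $A$ has exponential growth.

(3) The three quotients contain free algebras on $\{xy,x^2y\}$, $\{xy^2,x^2y^2\}$ and $\{x^2y^2,x^3y^2\}$, respectively.
\end{proof}

\section{Triangular cubic relations}\label{s4}

In this section and the next two, $(f,g)$ is a $\z$-solution and $A=T/(f,g)$ is regular. Call $f$ \emph{triangular} if $f=\ep y^3+f_1$ in some basis.

\begin{proposition}\label{tri}
If $f$ is triangular, then $A$ is in family (a), or in one of the rows 1--5, 8--10 of (b).
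\end{proposition}

\begin{proof}
By Lemma \ref{bad}, $f_1\neq0$ and $(g_3,g_4)\ne0$. If $a_0+a_1+a_2\ne0$, a substitution $x\mapsto x+cy$ makes $\ep=0$. In particular $f_1\notin kyxy$, by Lemma \ref{bad}(1).

\emph{Case 1: $e'\ne0$, or $\z=1$ and $a=(1,0,-1)$.} If $e'\neq0$, then $(2\mathrm a')$ and $(2\mathrm b')$ give $a=(1,0,-\z^6)$ up to a scalar.

Suppose $\z\neq1$. Then we may take $\ep=0$, and Lemma \ref{hom} shows that there is no nontrivial solution $g_2$ or $g_3$. So $(f,g)\subset(x^3,y^2)$, which is excluded.

Hence $\z=1$. Let $r_4$ be the quartic relation of $\sA(1)$. Either $e'\ne0$, or $g_3$ is a nonzero multiple of $r_4$. So $\bar g\ne0$ and $\ep=0$. By Lemma \ref{hom},
\[
g=\lambda_0x^4+\lambda r_4+\lambda'u_{-1}^2+\lambda_1xy^2x+\lambda_2yu_{-1}y+\lambda_3y^4 .
\]
The substitution $x\mapsto x+cy$ fixes $f$. Computing modulo $y^2$, we see that it replaces $\lambda'$ by $\lambda'+2c\lambda+c^2\lambda_0$. We may thus take $\lambda'=0$. Then $\lambda\ne0$ by Lemma \ref{bad}(3), and we have row 5.

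\emph{Case 2: otherwise.} Now $e'=0$, and $(f_1,g_3)$ is one of the pairs in Lemma \ref{hom}(1). Suppose first that $\ep=0$. Lemma \ref{hom}(2) gives the possible lower terms.
\begin{itemize}
\item For $\z=1$ we get rows 1 and 2 from $\sD$, row 4 from $\sC$, and no lower terms for $\sB$.
\item For $\z\ne1$ there are no lower terms for $\sA$, $\sB$ or $\sC$. For $\sD(v,-\z^2)$ they occur only when $v=-\z-\z^3$ (row 8), $v=-\z^5-\z^6$ (row 10), or $v=-1-\z^4$.
\end{itemize}
If $\ep$ cannot be removed, then $a_0+a_1+a_2=0$. For $\sC(\omega)$ with $\z=1$ we have $\bar g\ne0$, so $\ep=0$. Thus it remains to treat $\sD(-1-\z^4,-\z^2)$ with arbitrary $\ep$. Here
\[
(d_0,d_1,d_2,d_3)=(-\z^6,\ \z^2+\z^4+\z^6,\ -1-\z^2-\z^4,\ 1).
\]

Let $\z\ne1$. The substitution $x\mapsto x+cy$ fixes $f$ and adds $c(1-\z^6)$ to $m$. Using this and a trivial solution, we make $m=q=0$. Then (3a)--(3d) give
\[
p=\ep(1-\z^2),\quad r=\ep(\z^2+\z^4+\z^6),\quad s=-\ep(\z^2+2\z^5),\quad n=-\ep\z^3(1-\z),
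\]
and (3e) becomes $\ep\z(1-\z)^3=0$. So $\ep=0$ and $g_2=0$. We get row 9 or an algebra in (a).

Let $\z=1$ and $\ep=1$, so that $\bar g=0$. By (3a) we may take $p=q=0$. Then (3b)--(3d) give $r=3-m$, $s=-3-m$ and $n=m$. Equations (2a) and (2b) give $c_0+c_3=-m$ and $c_1+c_2=0$. Since $\bar g=0$, we get $m=0$ and $e=0$. Modulo trivial solutions this is row 3.
\end{proof}

\section{Calabi-Yau algebras}\label{s5}

In this section $\z=1$ and $f$ is not triangular. Thus $a\ne0$ whenever $\ep=0$. Call an element of $T$ \emph{palindromic} if it is fixed by reversal of words.

\begin{proposition}\label{pal}
If $f$ is palindromic, then $A$ is in (c), in (d), or in row 7.
\end{proposition}

\begin{proof}
The palindromic cubics with $\bar f=0$ are the triangular elements $[\ell,u]$. So $\bar f\neq0$ and $\bar g=0$. The parts of $g$ that are fixed and negated by reversal are both solutions.

\emph{The fixed part vanishes.} Let $g\neq0$ be a palindromic solution, and choose a basis with $\ep=0$. As $\bar g=0$, we have
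\[
e=e'=0,\qquad c=c_0(1,-1,-1,1),\qquad d=d_0(1,-1,-1,1),
\]
and $p=q$, $r=s$, $2p+2r+m+n=0$. Equations (2a) and (2b) give $c_0=0$. If $g_2=0$, then $(3\mathrm a')$ and $(3\mathrm b')$ give $d_0=0$; so $g_2\ne0$.

By (3a) and (3b), $p=0$ and $a_0(r+m)=0$. By (3d), $2a_0n+a_1m=0$. Hence $n\ne0$, and $a$ is proportional to $(0,1,0)$ or $(1,-2,1)$. A substitution $y\mapsto y+cx$ now makes $b_0=b_2=0$. Then $(3\mathrm b')$, $(3\mathrm d')$ and $(2\mathrm a')$ give in turn $d_0=0$, $b_1=0$ and $\ep'=0$. So $f$ is triangular, a contradiction.

\emph{The negated part.} A palindromic cubic is a symmetric tensor plus some $[\ell,u]$. Choosing $x$ with $\ell\in kx$, we can write
\[
f=\ep y^3+\delta(xy^2+yxy+y^2x)+\beta(x^2y+yx^2)+\gamma xyx+\alpha x^3 .
\]
Put
\[
h=\delta y^3+\beta(xy^2+y^2x)+\gamma yxy+\alpha(x^2y+xyx+yx^2).
\]
Then $xh+yf$ is cyclically invariant. An element $g$ negated by reversal has the six coordinates $c_0,c_1,p,r,d_0,d_1$, and \eqref{star} reduces to (3b) and $(3\mathrm b')$:
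\begin{equation}\label{odd}
\delta(r-p)+\beta c_1+(\beta-\gamma)c_0-\ep d_1=0,\qquad \gamma p-\beta r+\delta d_1-\alpha c_1=0 .
\end{equation}

If $\beta=\gamma$, then $f$ is symmetric. It is not triangular, so we may take $f=x^3+y^3$. Then \eqref{odd} says $c_1=d_1=0$, and trivial solutions remove $c_0$ and $d_0$. This is the second algebra in (d). Both of its parameters are nonzero by Lemma \ref{bad}(3).

If $\beta\ne\gamma$, the solutions of \eqref{odd} form a four-dimensional space. The solutions $[y,h]$, $[x,f]$, $[y,f]$, $[y,x^3]$ are a basis, as one sees from their coordinates $c_1$, $d_1$, $r-p$, $d_0$. So we may take $g=[y,h+\lambda x^3]$ or $g=[y,x^3]$.

Let $g=[y,x^3]$. If $\ep=0$, then $\delta\neq0$ and we have row 7. Otherwise a substitution $y\mapsto y+cx$ makes $\delta=0$. This gives the first algebra in (d), with $\beta\gamma\ne0$ by Lemma \ref{bad}(3).

Finally let $g=[y,h+\lambda x^3]$, and absorb $\lambda x^3$ into $h$. The element $W=xh+yf$ is still cyclically invariant. By \cite[Theorem 1]{ATV1}, $T/(f,h)$ is Artin-Schelter regular unless $W(\cdot,\pi,\pi',\cdot)=0$ for some nonzero $\pi,\pi'\in V^*$. Suppose that such $\pi,\pi'$ exist.

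If they are independent, then $W\in kx^4+ky^4$ in a new basis, and Lemma \ref{bad}(3) applies. If they are proportional, then in a new basis $W$ involves only rotations of $xyxy$, $xy^3$ and $y^4$. The word $xyxy$ occurs, since $f$ is not triangular. So a substitution $x\mapsto x+cy$ removes $xy^3$. Then $(f,h)\subset(y^3,xyx,yxy)$, and Lemma \ref{bad}(3) applies again. Hence $A$ is in (c).
\end{proof}

The non-palindromic solutions include the following family. For $\alpha\ne0$ put
\begin{gather*}
U=\alpha^2xy-yx-x^2,\qquad \ell=x+y,\qquad \ell'=x+(1-\alpha)y,\qquad h=\alpha U+\alpha^2(1-\alpha)xy,\\
f^{(\alpha)}=U\ell-\alpha yU,\qquad g^{(\alpha)}=xU\ell'+Uh,\qquad E(\alpha)=T/(f^{(\alpha)},g^{(\alpha)}).
\end{gather*}

\begin{proposition}\label{nonpal}
If $f$ is not palindromic, then $A$ is in row 6 or is isomorphic to some $E(\alpha)$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\bar f=0$.} Then $f\in Vu+uV$. Since $f$ is not triangular, we may take $f=xu+uy=[x-y,xy]$. So $a=(1,-1,0)$ and $b=(0,-1,1)$. The equations give
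\begin{gather*}
q=e'=-c_3=-d_0=e,\qquad c_2=-m=c_0,\qquad d_1=-n=d_3,\\
s=p,\qquad c_1=m-n-p,\qquad d_2=n-m-p.
\end{gather*}
So there are at most five independent solutions. With $z=x-y$, the elements $z^4$, $zxyz$ and $(xy)^2$ are solutions, and they are independent modulo the two trivial ones because they are independent in $k[x,y]$. Hence $[z,g]\in(f)$, contrary to Lemma \ref{bad}(1).

From now on $\bar f\ne0$ and $\bar g=0$. Choose a basis in which $f$ minus its reversal is a multiple of $xy^2-y^2x$. Thus $b_0=b_2$ and $a_0\ne a_2$.

\emph{Case 2: $\bar f\notin ky^3$.} A substitution $x\mapsto x+cy$ makes $\ep=0$. Normalize $g$ as in Lemma \ref{nf}. As $c_1+c_2=0$ and $a_0\ne a_2$, we get $g=g_2+g_3$.

Suppose $g_2=0$. Then $(f_1,g_3)$ is as in Lemma \ref{hom}(1), with $a_0\ne a_2$ and $\bar g_3=0$. So it defines $\sB(-i)$. Equations $(2\mathrm a')$ and $(2\mathrm c')$ give $b=0$, and we have row 6.

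Suppose $g_2\ne0$. Equations (3b)--(3d) and $r+s+m+n=0$ force $a_0a_2\ne0$. After scaling they give, with $\alpha\ne0,1$ and $\sigma=\alpha^2-\alpha+1$,
\[
a=(\alpha,-\alpha^2-\alpha^{-1},1),\qquad (r,s,m,n)=(\alpha^2,1,-\alpha,-\sigma).
\]
From $(3\mathrm a')$--$(3\mathrm c')$ we get $d_0=-\nu$, $d_3=\alpha\nu$ and
\[
d_1=(\alpha-1)b_0+\nu(\alpha^3+2)/\alpha,\qquad d_2=-(\alpha-1)b_0-\nu(2\alpha^3+1)/\alpha .
\]
The condition $\sum d_j=0$ is $\nu(\alpha^2+1)=0$. Equations $(3\mathrm e')$, $(2\mathrm c')$ and $(2\mathrm a')$ become
\[
(\alpha^2+1)b_0+\sigma b_1+(1-\alpha)a_1\nu=0,\qquad (1-\alpha)\nu b_1=\alpha\ep',\qquad (\alpha-1)\nu b_0=\sigma\ep'.
\]

If $\nu=0$, then $\ep'=0$ and $b=\beta(\sigma,-\alpha^2-1,\sigma)$, and all the equations hold. Here $\beta\neq0$ because $f$ is not triangular, and we scale $x$ so that $\beta=1/(1-\alpha)$. Expanding shows that, in the basis $x$, $y-\beta x$,
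\begin{equation}\label{isE}
f^{(\alpha)}=\alpha f,\qquad g^{(\alpha)}=\alpha g+\alpha(1-\alpha)xf .
\end{equation}

If $\nu\ne0$, then $\alpha^2=-1$, $b_0=b_1=b_2=-2\alpha\nu$ and $\ep'=2(\alpha-1)\nu^2$. The substitution $x\mapsto x+(1-\alpha)y/(2\nu)$ gives $\ep=0$, $b=0$ and $\ep'\ne0$. We have just seen that this is incompatible with $g_2\ne0$. So in the new basis we are in the case $g_2=0$.

\emph{Case 3: $\bar f\in ky^3$.} Exchange $x$ and $y$. Then $\ep=0$, $a=(1,-2,1)$, $\sum b_j=0$ and $b_0\ne b_2$. Substituting $y\mapsto y+cx$ and scaling, we get $b=(0,1,-1)$. By Lemma \ref{nf}, $c=(0,\kappa,-\kappa,0)$ and $p=q=0$.

Equations (3b)--(3d) give $r=-m$, $s=-m-\kappa$ and $n=m+\kappa/2$. Since $\bar g=0$, we get $\kappa=0$. Equations $(3\mathrm a')$, $(3\mathrm d')$, $(2\mathrm a')$ and $(2\mathrm b')$ give
\[
d=\ep'm(1,-2,2,-1),
\]
and then $(3\mathrm b')$ gives $m(1+\ep')=0$. As $g\neq0$, we have $\ep'=-1$. Taking $m=-1$, we find that $(f,g)=(f^{(1)},g^{(1)})$.
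\end{proof}

\begin{proposition}\label{E}
No algebra $E(\alpha)$ is regular.
\end{proposition}

\begin{proof}
Write $f,g$ for $f^{(\alpha)},g^{(\alpha)}$. In $T$ we have
\[
\ell x=\alpha^2xy-U,\qquad \alpha(\ell\ell'-\ell'y)=-h,\qquad \alpha^{-1}\ell h-\alpha hy=\ell U-\alpha Uy .
\]
Modulo $f$ we have $\ell xU\equiv\alpha xU\ell-U^2$ and $\ell U\equiv xU+\alpha^{-1}U\ell$. Therefore
\[
\ell g-\alpha gy\equiv U(\ell U-\alpha Uy-U\ell')=U(\ell U-U\ell)\equiv U\ell'U\pmod{(f)}.
\]
So $U\ell'U=0$ in $A=E(\alpha)$. Also, in $A^2$, the vector $\ell(g_x,g_y)-U\ell'(U_x,U_y)$ is a left multiple of $(f_x,f_y)$. Multiplying on the left by $U\ell'$, we see that $U\ell'\ell(g_x,g_y)$ is a left multiple of $(f_x,f_y)$.

Suppose that $A$ is regular. The elements $f^x=(\alpha^2y-x)\ell$ and $f^y=-x\ell-\alpha U$ are independent, so \eqref{cx} is exact. Hence, in $T$,
\[
U\ell'\ell\in T_2f^x+T_2f^y+fV+kg .
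\]
Evaluate the last two tensor factors at the points $(x,y)=(\alpha^2,1)$ and $(\alpha+\alpha^2,1)$. This kills $f^x$ and $f^y$. It sends $fV$ into the span of $(\alpha^2+1)U+\alpha^3y^2$, and $g$ into $-\alpha^2(\alpha^2+1)xy+kU$. It sends $U\ell'\ell$ to $(\alpha^4+\alpha^2+1)U$. Since $U$, $y^2$ and $xy$ are independent, this is a contradiction unless $(\alpha^2+1)(\alpha^4+\alpha^2+1)=0$.

In particular $E(\alpha)$ is not regular when $\alpha$ is an indeterminate. The excluded values of $\alpha$ differ from $0$ and $1$, so near them \eqref{isE} gives a family of solutions. By Lemma \ref{lift}, they are not regular either.
\end{proof}

\section{Algebras with a non-scalar automorphism}\label{s6}

We now treat the last case needed for Theorem \ref{A}.

\begin{proposition}\label{sym}
Suppose that $\z\ne1$, that $f$ is not triangular, and that $A$ has a non-scalar automorphism $\tau$. Then $A$ is in row 11.
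\end{proposition}

\begin{proof}
The cubic $f$ is an eigenvector of $\tau$. A cubic fixed by a nontrivial unipotent matrix is triangular, and so is a $\mathbb Z^2$-homogeneous cubic. Hence we may assume that $f=x^3+y^3$, or that $f=f_1+x^3$ and $\tau$ sends $(x,y)$ to $(-x,y)$.

Let $f=x^3+y^3$. Equations (2a)--(2c) and their primed versions give $g_2=0$. Equations (3b), (3c) and their primed versions give $c_1=c_2=d_1=d_2=0$. Then (1), (3a), $(1')$ and $(3\mathrm a')$ leave a two-dimensional space. So all solutions are trivial.

Thus $f=f_1+x^3$, and we may take $g$ to be even or odd in $x$.

\emph{Case 1: $g$ is even.} Use a trivial solution to make $e'=0$. Equations $(2\mathrm a')$--$(2\mathrm c')$ give $n=-\z^6p-\z q$, $r=-\z s$ and $m=0$. Then (3b) and (3c) give $a_1q=\z^4a_2s$ and $a_1p=-\z^4a_0s$. If $a_1=0$, then $s=0$ and $(f,g)\subset(x^3,y^2)$, which is excluded. So $a_1\ne0$.

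If $s=0$, then $g=0$ by (3a). So we may take $s=a_1$, and (3d) and (3e) become
\begin{gather*}
(\z^6-\z^3)a_0^2+(\z^3-\z)a_0a_2+(\z-\z^5)a_2^2=0,\\
(1-\z)a_2+(\z^6-1)a_0+(\z^5-\z^2)a_1=0 .
\end{gather*}
These force $a_0a_2\ne0$, so $e\ne0$ by (3a). Now (1) gives $a_1=-\z a_0-\z^6a_2$, and the second equation gives $a_0=-\z^4a_2$. The first becomes $(\z-\z^4)a_2^2=0$, a contradiction.

\emph{Case 2: $g$ is odd.} Suppose $a_0=a_2=0$, and use a trivial solution to make $c_1=0$. Then (2b), (2c) and $(3\mathrm a')$ give $g_1=0$. Equations $(3\mathrm b')$, $(3\mathrm c')$, $(3\mathrm e')$ and $(1')$ give $g_3=0$. Hence $(a_0,a_2)\neq0$.

Take $\kappa$ as in Lemma \ref{nf} and $\nu,\nu'$ as in the proof of Lemma \ref{hom}. The three expressions \eqref{three} now equal $\z^6a_2\kappa$, $-\z^3a_0\kappa$ and $0$. In particular $(\nu,\nu')\ne0$. Equation $(1')$ reads
\begin{equation}\label{one}
(a_2-\z^2a_0)\nu+\z^4(a_0-a_2)\nu'=0 .
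\end{equation}
Eliminating $\kappa$ and then $\nu'$, we get
\begin{equation}\label{elim}
\nu\bigl[\z^3a_1(a_2^2-\z^3a_0^2)-(a_2-\z^2a_0)(a_0^2+a_2^2)\bigr]=0 .
\end{equation}
Since $a_1(a_0-\z^3a_2)\nu'=0$, there are three possibilities.

Suppose $a_0=\z^3a_2$. Then $\nu\ne0$ by \eqref{one}, and \eqref{elim} gives $a_1=-(\z+\z^2)a_2$. Lemma \ref{nf} forces $\kappa=0$, and \eqref{one} is satisfied by the resulting $g_3$. This is row 11.

Suppose $\nu'=0$ and $a_1\ne0$. Then $a_2=\z^2a_0$ by \eqref{one}, contrary to \eqref{elim}.

Suppose $a_1=0$ and $a_0\ne\z^3a_2$. If $\kappa\ne0$, then $a_2=\pm\z a_0$ by Lemma \ref{nf}, and \eqref{one} and \eqref{elim} give $\nu=\nu'=0$. If $\kappa=0$, then $(f_1,g_3)$ defines $\sA(\theta)$ or $\sB(\theta)$ with $\theta^4=\z$. Then $(1')$ says $1+\z\theta+(\z\theta)^2+(\z\theta)^3=0$, which is false because $(\z\theta)^4=\z^5$.
\end{proof}

\section{Regular algebras and proofs of the main theorems}\label{s7}

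In this section we show that the listed algebras are regular, and we construct the algebras of Theorem \ref{C}. We use the fact that a noetherian regular algebra with Hilbert series $1/P$ is a domain \cite[Theorem 3.9]{ATV2}. We also use the fact that a connected graded algebra is noetherian if its quotient by a homogeneous normal element of positive degree is \cite[Lemma 8.2]{ATV1}.

\begin{proposition}\label{reg}
The algebras in (a)--(d) are noetherian and regular.
\end{proposition}

\begin{proof}
For (a) this is \cite[Theorems A and C]{LPWZ}. For (c) it is \cite[Theorem 1.1 and Corollary 1.2]{CKS}, since Artin-Schelter regular algebras of dimension three are noetherian \cite{ATV1}. The pairs in (b) and (d) were found above as solutions. So Corollary \ref{filt} covers (b), except for row 5.

Let $A$ be in row 5. The solutions in this row form an affine space containing $\sA(1)$. By Lemma \ref{lift} and the upper semicontinuity of $\dim A_n$, we have $H_A\ge1/P$. Let $A'$ be the algebra with the same $\lambda_0$ and with $\lambda_1=\lambda_2=\lambda_3=0$. It is a noetherian regular domain by Corollary \ref{filt}. The element $y^2$ is central in both algebras, and $A/(y^2)=A'/(y^2)$. This quotient is noetherian, has no socle, and has Hilbert series $(1-t^2)/P$. Hence $H_A=1/P$, and $y^2$ is a non-zero-divisor in $A$. By the Rees lemma and Lemma \ref{depth}, $A$ is regular. It is also noetherian.

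Let $A$ be in (d). In the notation of Proposition \ref{pal}, the general member of the family $T/(f,\lambda[y,h]+[y,x^3])$ is in (c). So $H_A\ge1/P$ for the first algebra in (d). Put
\[
\Theta=\gamma xyxy-\beta y^2x^2,\qquad \Theta'=\gamma yxyx-\beta x^2y^2 .
\]
The cubic $f$ of the first algebra satisfies $[y,f]=\alpha[y,x^3]-(\Theta-\Theta')$. Taking $\alpha=1$ and scaling $(\beta,\gamma)$ to zero exhibits the second algebra as a limit of the first. So $H_A\ge1/P$ for it too.

In both algebras $x^3$ is central and $\Theta=\Theta'$. Modulo $x^3$ we have
\[
x\Theta'-\Theta x=0,\qquad y\Theta-\Theta'y=\beta[x^2,y^3]=0.
\]
So $\Theta$ is central in $A/(x^3)$. Filter $A/(x^3,\Theta)$ by degree in $y$. The associated graded algebra is a quotient of
\[
Q=T/(x^3,y^3,\Theta,\Theta').
\]

The algebra $Q$ is spanned by the words avoiding $x^3$, $y^3$, $x^2y^2$ and $xyxy$. These are the words
\[
y^j(xy^2)^l(xy)^\eta(x^2y)^{l'}x^{j'},\qquad j,j'\le2,\quad \eta\le1.
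\]
So $H_Q\le(1+t^2)/(1-t)^2=(1-t^3)(1-t^4)/P$. It follows that $H_A=1/P$ and that $x^3,\Theta$ is a regular sequence. By Lemma \ref{depth}, $A$ is regular.

Finally, let $w,w'$ be distinct nonzero words of length $3$ in $Q$. If they differ in one place, the relations $\Theta,\Theta'$ show that $ww'$ is a nonzero scalar times $w'w$. Otherwise both products vanish, since $xyxyx=yxyxy=x^2y^2x^2=y^2x^2y^2=0$ in $Q$. So the third Veronese subring of $Q$ is a quotient of a skew polynomial ring. As $Q$ is finite over it on both sides, $Q$ is noetherian, and hence so is $A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $A$ satisfy the hypothesis of Theorem \ref{A}. If $\mu$ is not scalar, twist $A$ as in Proposition \ref{eq}(3). The twisting automorphism is then a non-scalar automorphism of the new algebra. So we may assume that $A$ is given by a $\z$-solution, and that $\z=1$ or $A$ has a non-scalar automorphism. By Propositions \ref{tri}, \ref{pal}, \ref{nonpal}, \ref{E} and \ref{sym}, $A$ is in the list. The converse follows from Proposition \ref{reg}, since twisting preserves regularity and the noetherian property \cite{Zh}.

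In Theorem \ref{B}, the Hilbert series is given by Proposition \ref{res}. If the hypothesis of Theorem \ref{A} fails, then $\mu$ is a scalar other than $1$, and $\mu^7=1$ by Proposition \ref{eq}(1).
\end{proof}

For Theorem \ref{C}, let $\z$ be a primitive seventh root of unity. Put $\xi=\z^{-1}$, $U=u_\xi$ and $N=3+4\xi+4\xi^2+3\xi^3$. The relations of $\sD(-\z^5-\z^6,-\z^2)$ are
\[
r_3=Uy-\xi^2yU,\qquad r_4=x^3y-(\xi+\xi^2+\xi^5)x^2yx+(1+\xi^3+\xi^6)xyx^2-\xi yx^3 .
\]
For $\lambda\in k$ let $X(\lambda)=T/(f,g)$, where
\begin{gather*}
f=r_3+\lambda(xU-Ux)+x^3,\qquad g=\tau\bigl(U^2+\lambda(\xi^2-\xi^4)xUx\bigr)+d_3r_4+e'x^4,\\
\tau=2(\xi^4-1)\lambda,\qquad d_3=\xi^2-N\lambda^2,\qquad e'=-\lambda\xi^2(1-\xi^2)(\xi^2+N\lambda^2).
\end{gather*}

\begin{proof}[Proof of Theorem \ref{C}]
We first check that $(f,g)$ is a $\z$-solution. We have $a=(1,-\xi-\xi^2,\xi^3)$ and $b=\lambda(\xi,-1-\xi,1)$. The unprimed equations hold by Lemma \ref{hom}(2). Substitution shows that $(1')$ and $(3\mathrm a')$--$(3\mathrm e')$ hold for all values of $\tau$, $d_3$ and $e'$. Equations $(2\mathrm a')$, $(2\mathrm b')$ and $(2\mathrm c')$ become
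\begin{gather*}
(\xi+\xi^6)e'=\xi^3\tau+\lambda\xi(1-\xi^4)d_3,\\
\xi^6e'=\lambda(2-\xi+\xi^3-2\xi^4)d_3+\bigl(\xi^2-\lambda^2\xi^3(1-\xi)(1-\xi^3)\bigr)\tau,\\
2(\xi^4-1)\lambda d_3=(\xi^2-N\lambda^2)\tau .
\end{gather*}
Our values satisfy all three. For the second, use $N(1+\xi^3)=\xi^3(1-\xi^3)(1-\xi^4)$.

Now let $\lambda$ be an algebraic integer or be transcendental over $\mathbb Q$. Then $1-\xi$ is not a unit of $\mathbb Z[\xi,\lambda]$. So there is a valuation ring of $k$ which contains this ring and has $1-\xi$ in its maximal ideal. In the residue field, $\xi=1$ and $7=0$, so $N=\tau=e'=0$. The reduced relations are
\[
xy^2-2yxy+y^2x+\lambda[x,u]+x^3,\qquad x^3y-3x^2yx+3xyx^2-yx^3 .
\]
Their parts of lowest degree in $x$ define $\sD(-2,-1)$, which is noetherian and regular over any field \cite[Proposition 7.1]{LPWZ}. By Corollary \ref{filt} and Lemma \ref{lift}, $X(\lambda)$ is a noetherian regular domain. Its Nakayama automorphism is $\z$ by Proposition \ref{eq}(2).

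It remains to find the isomorphisms. We have $\bar f=x\bigl(x^2+(1-\xi)(1-\xi^2)y^2\bigr)$. At a zero $\pi=(z,1)$ of $\bar f$, consider the linear form
\[
f(\cdot,\pi,\pi)+\xi f(\pi,\cdot,\pi)+\xi^2f(\pi,\pi,\cdot).
\]
It vanishes on $\pi$, and its value on $(1,0)$ is $(1-\xi^2)(1-\xi^3)+(1+\xi+\xi^2)z^2$. So it is zero at the two zeros with $z\ne0$, and not at $z=0$. An isomorphism $X(\lambda)\to X(\lambda')$ therefore preserves both displayed factors of $\bar f$. Up to a scalar it sends $(x,y)$ to $(\pm x,y)$, and then $\lambda'=\pm\lambda$ with the same sign.

Thus the algebras $X(\lambda)$ for $\lambda=1,2,3,\dots$ are pairwise non-isomorphic and have only scalar automorphisms. Each is therefore its own only twist, and it is not Calabi-Yau. Its cubic relation is not triangular, since $\bar f$ has distinct factors. Every algebra in Theorem \ref{A} is Calabi-Yau, or has a triangular cubic relation, or is in row 11, where $(x,y)\mapsto(-x,y)$ is an automorphism. So $X(\lambda)$ is not in the list.
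\end{proof}

\end{document}
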